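# Curves of genus two in characteristic two, via three residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardona, Nart and Pujolàs classified the curves of genus two over a perfect field of characteristic two. They proved that each is defined over its field of moduli, listed the twists, and counted the curves over finite fields. We give a short proof of these results. The main point is that Igusa's three parameters of an ordinary curve are residues of canonically defined differentials, so they can be prescribed Galois-equivariantly by linear algebra. We also prove the statement on fields of moduli for hyperelliptic curves of every genus.

## 1. The theorem

Let $k$ be a perfect field of characteristic two, let $G=\operatorname{Gal}(\bar k/k)$, and put $\wp v=v^2+v$. Curves are smooth, projective and geometrically irreducible. We write $C_u$ for the curve with equation $y^2+y=u(x)$.

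Over $\bar k$, Igusa's invariant $j=(j_1,j_2,j_3)$ of a curve of genus two is given by the following normal forms [I, CNP]:

$$
\begin{array}{lll}
u=ax+b/x+c/(x+1), & abc\ne0: & j=(abc,\ ab+bc+ca,\ a+b+c),\\
u=ax^3+bx+c/x, & ac\neq0: & j=(0,\ ac^3,\ bc),\\
u=ax^5+cx^3, & a\ne0: & j=(0,\ 0,\ c^5/a^3).
\end{array}
$$

We do not assume Igusa's classification. That $j$ is well defined and complete will be part of the proof.

Put
$$\chi_j=x^3+j_3x^2+j_2x+j_1,\qquad E_{a,c}(\nu)=a^4\nu^{16}+c^4\nu^8+c^2\nu^2+a\nu .$$
For a separable cubic $f=x^3+f_2x^2+f_1x+f_0$ and a polynomial $g$, put
$$U(f,g)=\frac{g\,(f')^3 \bmod f}{(f_0+f_1f_2)\,f},$$
where the numerator is the remainder on division by $f$.

The next table attaches to each $j\in k^3$ some functions $u\in k(x)$, and to each $u$ a set $H\subset k$. A parameter in a quotient runs through a fixed set of representatives. Rows 1, 2, 4, 5 and 6 partition $k^3$. Row 3 supplies further functions for some of the $j$ in row 2.

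| Row | $j$ | $u$ | $H$ |
|---|---|---|---|
| 1 | $j_1\ne0$, $j_1\neq j_2j_3$ | $U(\chi_j,x)$ | $\{0\}$ |
| 2 | $j_1=j_2j_3\ne0$ | $j_3x+\sqrt{j_2}/(x^2+x+r)$, with $r\in k/\wp k$ | $\{0,j_3\}$ |
| 3 | $(a^3,a^2,a)$, $a\ne0$ | $U(f,a)$, with one $f$ for each isomorphism class of cubic fields $k[x]/(f)$ | $\{0\}$ |
| 4 | $j_1=0$, $j_2\ne0$ | $j_2x^3+j_3x+1/x$ | $\{0\}$ |
| 5 | $(0,0,a^2)$, $a\neq0$ | $ax^5+bx^4+ax^3$, with $b\in k/E_{a,a}(k)$ | $\{u(\nu):\nu\in k,\ E_{a,a}(\nu)=0\}$ |
| 6 | $(0,0,0)$ | $ax^5+bx^4$, with $a\in k^*/k^{*5}$ and $b\in (k/E_{a,0}(k))/\mu_5(k)$ | $\{u(\nu):\nu\in k,\ b+E_{a,0}(\nu)\in\mu_5(k)\,b\}$ |

**Theorem 1** (Cardona–Nart–Pujolàs).

**(a)** *The invariant $j$ is a bijection from the set of $\bar k$-isomorphism classes of genus two curves defined over $k$ onto $k^3$. Every genus two curve over $\bar k$ has a model over its field of moduli.*

**(b)** *For $u$ in the table and $d\in k$, the curve $C_{u+d}$ has genus two and the indicated invariant. Every genus two curve over $k$ is $k$-isomorphic to such a curve, for exactly one $u$. Moreover, $C_{u+d}\cong_k C_{u+d'}$ if and only if $d+d'\in H+\wp k$.*

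**(c)** *If $k=\mathbb F_q$ with $q=2^m$, the number of $k$-isomorphism classes is*
$$2q^3+q^2+q-2+[8]_{4\mid m},$$
*where the last term is present only when $4\mid m$.*

The proof also gives the automorphisms, the refined counts and the mass formula of [CNP].

### Previous work

The classification over $\bar k$ is due to Igusa [I]. Van der Geer and van der Vlugt [GV] treated supersingular curves over finite fields. Theorem 1 is from [CNP]. Later accounts such as [H2] and [BLSR] refer to that paper for characteristic two, and I know of no other proof of the whole theorem.

Much of the work in [CNP] concerns the ordinary curves, those with $j_1\neq 0$. They are divided into split, quadratic, cyclic cubic and non-cyclic cubic cases, according to the Galois action on the three branch points. The isomorphisms are computed in each case, with a $4\times4$ polynomial matrix in the cyclic cubic case. Separate formulas for $j$ are then derived and inverted. Finally, the twists are found by computing $H^1(G,\operatorname{Aut}C)$ for each of five automorphism groups.

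### What is new

One lemma on residues (Lemma 3) replaces these case-by-case computations for ordinary curves. It constructs the models, decides when they are isomorphic, and identifies $j$, for all Galois actions at once. The twists are then read off directly, and no Galois cohomology is used for any type of curve.

The Artin–Schreier setting, the normal forms for the two non-ordinary types, and the orbit count for supersingular curves follow [CNP]. They are short, and we include the arguments.

Section 6 is independent of the rest. It gives a second proof of the assertion on fields of moduli, which uses no equations and works in every genus.

**Theorem 2.** *Every hyperelliptic curve over $\bar k$, of any genus $g\geq2$, has a model over its field of moduli.*

## 2. Standard facts

We use two textbook facts (see [St], in particular III.7.8).

1. A genus two curve over $k$ has a separable map of degree two to $\mathbb P^1_k$. It is the canonical map, so it is unique up to $\operatorname{PGL}_2(k)$.
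2. Separable quadratic extensions of $k(x)$ correspond, through $y^2+y=u$, to the nonzero classes in $k(x)/\wp k(x)$. If $u$ is nonconstant and all its poles $P\in\mathbb P^1(\bar k)$ have odd order $m_P$, then $C_u$ is a curve of genus $g$, where $2g+2=\sum(m_P+1)$.

Write $\equiv$ for congruence modulo $\wp k(x)$. Every class contains a function whose poles all have odd order. Indeed, a leading term $c(x-\theta)^{-2n}$ and its conjugates are removed by adding $\wp v$, where $v$ is the sum of the conjugates of $\sqrt c\,(x-\theta)^{-n}$. At infinity, use $v=\sqrt c\,x^n$.

We always take $u$ of this kind. In genus two its pole orders are $(1,1,1)$, $(1,3)$ or $(5)$. We call this the *type*.

By facts 1 and 2, the $k$-isomorphisms $C_u\to C_{u'}$ are the maps
$$(x,y)\mapsto(\gamma x,\ y+v),\qquad \gamma\in\operatorname{PGL}_2(k),\quad v\in k(x),\quad u'\circ\gamma+u=\wp v. \tag{1}$$
The poles of $\wp v$ are those of $v$, with doubled orders. So $u'\circ\gamma$ and $u$ have the same poles with the same orders, and the type is an invariant. For the same reason:
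$$\text{if } w\equiv0 \text{ and } w \text{ has no pole of even order, then } w\in\wp k. \tag{2}$$

## 3. Type (1,1,1)

### The three residues

Let $D\subset\mathbb P^1(\bar k)$ be a $G$-stable set of three points. Let $L(D)\subset k(x)$ be the four-dimensional space of functions with at most simple poles on $D$ and no other poles.

Write $D=\{P,Q,R\}$. There is a unique differential $\omega_P$ on $\mathbb P^1_{\bar k}$ whose only poles are simple poles of residue $1$ at $Q$ and $R$. It is $dt/t$, where $t$ has divisor $Q-R$. Because $-1=1$, it does not depend on an ordering of $Q$ and $R$. For $u\in L(D)$, define
$$\rho_u(P)=\operatorname{res}_P(u\,\omega_P).$$
(Residues of the form $\operatorname{res}(u\,dt/t)$ are familiar from Schmid's formula for the Artin–Schreier symbol [Se, XIV §5]. We do not need that formula.)

For example, if $D=\{\infty,0,1\}$, the three differentials are $dx/(x^2+x)$, $dx/(x+1)$ and $dx/x$. Therefore
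$$u=ax+\frac bx+\frac c{x+1}+d\quad\Longrightarrow\quad(\rho_u(\infty),\rho_u(0),\rho_u(1))=(a,b,c). \tag{3}$$

**Lemma 3.**

(i) *For $\gamma\in\operatorname{PGL}_2(k)$, we have $\rho_{u\circ\gamma}=\rho_u\circ\gamma$ on $\gamma^{-1}D$.*

(ii) *We have $\rho_u(P)\ne0$ exactly when $P$ is a pole of $u$. The map $u\mapsto\rho_u$ is an isomorphism from $L(D)/k$ onto the space of $G$-equivariant maps $D\to\bar k$.*

(iii) *Suppose that $\gamma$ permutes $D$ and preserves $\rho_u$. Let $\varepsilon(\gamma)\in\mathbb F_2$ be the parity of this permutation. Then*
$$u\circ\gamma+u=\varepsilon(\gamma)\sum_{P\in D}\rho_u(P).$$

*Proof.* By uniqueness, the formation of $\omega_P$ commutes with changes of coordinate and with $G$. This proves (i) and shows that $\rho_u$ is equivariant.

The differential $\omega_P$ has no zeros, since its divisor has degree $-2$. So $\rho_u(P)=0$ exactly when $u$ is regular at $P$, and the kernel of $u\mapsto\rho_u$ is $k$. The equivariant maps $D\to\bar k$ form the product of the residue fields of the orbits in $D$, which has dimension three over $k$. So does $L(D)/k$, and (ii) follows.

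In (iii), the function $u\circ\gamma+u$ is constant by (i) and (ii). It is therefore additive in $\gamma$, so it vanishes when $\gamma^3=1$. For a transposition, pass to $\bar k$ and choose the coordinate so that $D=\{\infty,0,1\}$ and $\gamma x=x+1$. Then $b=c$ in (3), and $u\circ\gamma+u=a=a+b+c$. ∎

### Classification

A *labelled triple* is a three-element set $D$ with a continuous action of $G$, together with an equivariant map $\rho:D\to\bar k^*$. A function $u$ of type $(1,1,1)$ gives a labelled triple: its poles, labelled by $\rho_u$.

*Every labelled triple occurs.* Embed $D$ equivariantly in $\mathbb P^1(\bar k)$ as follows. Send its fixed points to distinct points of $\{\infty,0,1\}$. Send the remaining orbit, if there is one, to the conjugates of a primitive element of the corresponding field. Now apply Lemma 3(ii).

*Every isomorphism between the labelled triples of $u$ and $u'$ comes from a unique $\gamma\in\operatorname{PGL}_2(k)$.* Indeed, a bijection between two sets of three points extends to a unique element of $\operatorname{PGL}_2(\bar k)$. If the bijection is equivariant, uniqueness shows that this element is defined over $k$.

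By Lemma 3, $u'\circ\gamma+u$ is constant exactly when $\gamma$ is an isomorphism of labelled triples. By (1) and (2), $\gamma$ lifts to a $k$-isomorphism of curves exactly when $u'\circ\gamma+u$ is a constant in $\wp k$.

So the labelled triple is an invariant of the curve. Define $j$ by
$$\chi_j(x)=\prod_{P\in D}\bigl(x+\rho(P)\bigr).$$
By (3), this is Igusa's invariant. The sum of the labels is $j_3$, so Lemma 3(iii) completes the proof of the following statement.

**Proposition 4.** *Choose one function $u$ for each isomorphism class of labelled triples. Every curve of type $(1,1,1)$ over $k$ is $k$-isomorphic to some $C_{u+d}$ with $d\in k$, for exactly one chosen $u$. We have $C_{u+d}\cong_kC_{u+d'}$ if and only if $d+d'\in H+\wp k$. Here $H=\{0,j_3\}$ if the labelled triple has an automorphism of order two, and $H=\{0\}$ otherwise.*

Every $j\in k^3$ with $j_1\ne0$ occurs: take the roots of $\chi_j$, with multiplicity, each labelled by itself.

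### The equations in rows 1–3

Suppose that $D=\{P,Q,R\}$ is the set of roots of $f=x^3+f_2x^2+f_1x+f_0$. Put
$$s=f_0+f_1f_2=f(P+Q+R)=(P+Q)(Q+R)(R+P).$$
We have $\omega_P=(Q+R)\,dx/\bigl((x+Q)(x+R)\bigr)$ and $Q+R=s/f'(P)$. So for $\deg p\le 2$,
$$\rho_{p/f}(P)=\frac{s\,p(P)}{f'(P)^3}.$$
Thus $U(f,g)$ has the labels $g(P)$.

The formula for $s$ also shows that $\chi_j$ is separable exactly when $j_1\ne j_2j_3$. In that case $\rho$ identifies $D$ with the set of roots of $\chi_j$. There is one labelled triple, and it has no nontrivial automorphism. This is row 1.

Otherwise the labels are $a,c,c$, where $a=j_3$ and $c=\sqrt{j_2}$ lie in $k$. There are two possibilities.

- Some point labelled $a$ is fixed by $G$. This is automatic if $a\ne c$. The action on the other two points is classified by $r\in k/\wp k$, and exchanging them is an automorphism. The function $ax+c/(x^2+x+r)$ realizes this triple, by (3) after a translation over $\bar k$. This is row 2.
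- We have $a=c$, and $G$ is transitive on $D$. Then $D$ corresponds to a cubic field. There is no automorphism of order two, since its unique fixed point would be fixed by $G$. This is row 3.

## 4. The other two types

**Type (1,3).** Both poles are rational. Move the triple pole to $\infty$ and the simple pole to $0$. Since $e^2x^2\equiv ex$, we may take $u=ax^3+bx+c/x+d$. The substitution $x\mapsto cx$ gives
$$j_2x^3+j_3x+1/x+d,\qquad j_2=ac^3,\quad j_3=bc.$$
An isomorphism between two such models must have $\gamma x=\lambda x$. By (2), it exists exactly when $\lambda=1$, the values of $j_2$ and $j_3$ agree, and $d+d'\in\wp k$. This is row 4.

**Type (5).** Move the pole to $\infty$. Since $ex\equiv e^2x^2\equiv e^4x^4$, we may take
$$u=ax^5+bx^4+cx^3+d,\qquad a\ne0.$$
The class of $u$ determines $a$, $b$, $c$ and $d \bmod \wp k$: replace $bx^4$ by $b^{1/4}x$ and apply (2). Only the maps $\gamma x=\lambda x+\nu$ can occur in (1). From
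$$u(x+\nu)=ax^5+(b+a\nu)x^4+cx^3+c\nu x^2+(a\nu^4+c\nu^2)x+u(\nu)$$
we get
$$u(\lambda x+\nu)\equiv\lambda^5a\,x^5+\lambda^4\bigl(b+E_{a,c}(\nu)\bigr)x^4+\lambda^3c\,x^3+u(\nu). \tag{4}$$
In particular, $j_3=c^5/a^3$ is an invariant.

If $c\ne0$, exactly one value of $\lambda$, namely $\sqrt{c/a}$, makes the coefficients of $x^5$ and $x^3$ equal. So assume $a=c$, which gives $j_3=a^2$. Only translations remain. They move $b$ through its coset modulo the additive group $E_{a,a}(k)$. Those that fix $b$ change $d$ by the listed elements of $H$. This is row 5.

If $c=0$, then $a$ is determined modulo $k^{*5}$. Once its representative is fixed, we must have $\lambda\in\mu_5(k)$. For such $\lambda$ we have $E_{a,0}(\lambda\nu)=\lambda E_{a,0}(\nu)$, and (4) sends $b$ to $\lambda^{-1}(b+E_{a,0}(\nu))$. Again, the maps that fix $b$ change $d$ by the listed elements of $H$. This is row 6.

**Proof of Theorem 1(a) and (b).** We have now proved (b). Apply it over $\bar k$. Every quotient in the table is then a single point, row 3 is empty, and $\wp\bar k=\bar k$. So there is exactly one curve over $\bar k$ for each $j\in\bar k^3$.

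Over $k$, the table contains a function for every $j\in k^3$, and every curve over $k$ has $j\in k^3$. This gives the bijection in (a). Finally, $j({}^\sigma C)=\sigma j(C)$ for $\sigma\in G$. So the field of moduli of $C$ is $k(j(C))$, and the table gives a model over this perfect field. ∎

**Automorphisms.** By (1), $\operatorname{Aut}_k(C_u)$ is an extension of $\{\gamma:u\circ\gamma\equiv u\}$ by $\mathbb Z/2$.

- In type $(1,1,1)$, these $\gamma$ are the automorphisms of the labelled triple with $\varepsilon(\gamma)j_3\in\wp k$. The extension is split by $(x,y)\mapsto(\gamma x,y+\varepsilon(\gamma)w)$, where $\wp w=j_3$. Over $\bar k$ we get $\mathbb Z/2$, $(\mathbb Z/2)^2$ or $\mathbb Z/2\times S_3$, according as there are three, two or one distinct labels.
- In type $(1,3)$, only $\gamma=1$ occurs.
- In type $(5)$, the $\gamma$ are given by (4). Since $E_{a,c}$ has 16 distinct roots, the group over $\bar k$ has order $32$ if $c\neq0$ and order $160$ if $c=0$.

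## 5. Counting

Let $k=\mathbb F_q$. Then $\wp k$ has index two, and there is one cubic extension.

Each function in rows 1, 3 and 4 gives two curves. A function in row 2 gives two curves if $j_3\in\wp k$, and one otherwise. So for fixed $r$ and $j_2$, row 2 gives
$$n=2\left(\tfrac q2-1\right)+\tfrac q2=\tfrac12(3q-4)$$
curves. In row 1, we count the polynomials $\chi_j$ by their factorization. There are $(q^2-q)/2$ monic irreducible quadratics and $(q^3-q)/3$ monic irreducible cubics. This gives the first four lines below.

| Type | Number of curves |
|---|---|
| $(1,1,1)$, three rational poles | $2\binom{q-1}3+(q-1)n=\frac16q(q-1)(2q-1)$ |
| $(1,1,1)$, one rational pole | $(q-1)(q^2-q)+(q-1)n=\frac12(q-1)(2q^2+q-4)$ |
| $(1,1,1)$, no rational pole | $\frac23(q^3-q)+2(q-1)=\frac13(2q^3+4q-6)$ |
| $(1,3)$ | $2q(q-1)$ |
| $(5)$ | $4q-2+[8]_{4\mid m}$ |

For the last line, apply Burnside's lemma to the action (4) of the affine group, which has order $q(q-1)$.

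- The identity fixes all $2q^2(q-1)$ classes $(a,b,c,d)$.
- The $q-1$ nontrivial translations are conjugate to $x\mapsto x+1$. This map fixes a class exactly when $E_{a,c}(1)=\wp(c^2+a^2+a)$ vanishes and $a+b+c\in\wp k$. For each $a$ there are two choices of $c$, then $q/2$ of $b$ and two of $d$. So it fixes $2q(q-1)$ classes.
- A map with $\lambda\ne1$ is conjugate to $x\mapsto\lambda x$. The latter fixes no class unless $\lambda^5=1$, in which case it fixes the $2(q-1)$ classes with $b=c=0$. There are $4q$ maps with $\lambda^5=1\neq\lambda$ if $4\mid m$, and none otherwise.

The number of orbits is therefore $2q+2(q-1)+[8]_{4\mid m}$. The five lines add up to $2q^3+q^2+q-2+[8]_{4\mid m}$. This proves Theorem 1(c). ∎

**The mass formula.** Suppose that the $k$-isomorphisms in a family come from a group $\Gamma$ acting on a set $N$ of Artin–Schreier classes. By the orbit–stabilizer formula, the family contributes $|N|/(2|\Gamma|)$ to $\sum_C1/|\operatorname{Aut}_kC|$. For a fixed pole set $D$ of type $(1,1,1)$, $|N|$ is twice the number of labellings, and $\Gamma$ is the automorphism group of the $G$-set $D$. The five lines thus contribute
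$$\tfrac16(q-1)^3,\quad\tfrac12(q-1)(q^2-1),\quad\tfrac13(q^3-1),\quad q(q-1),\quad q,$$
with total $q^3$.

**Counts by geometric automorphism group.** Rows 1–4 give $2(q-1)(q^2+1)$, $(q-2)(3q-4)$ and $5q-6$ curves with group of order $2$, $4$ and $12$, respectively. For order $160$, restrict the Burnside count to $c=0$, where $E_{a,0}(1)=0$ means $a^3=1$. This gives $2+|\mu_3(k)|+[8]_{4\mid m}$ curves. The remaining $4q-4-|\mu_3(k)|$ curves have group of order $32$.

## 6. Fields of moduli in every genus

The method of this section is that of Dèbes–Douai [DD] and Dèbes–Emsalem [DE]: one looks for a rational point on the canonical model of $C/\operatorname{Aut}C$. Huggins [H1] applied it in characteristic different from two, treating the possible automorphism groups one by one. In characteristic two the point always exists. I know of no reference for this consequence. We give the whole argument.

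**Proof of Theorem 2.** Replace $k$ by the field of moduli of $C$. Put
$$F=\bar k(C),\qquad A=\operatorname{Aut}(F/\bar k),\qquad\Gamma=\operatorname{Aut}(F/k).$$
The group $A$ is finite, because $g\ge2$. Since $C$ is isomorphic to all its conjugates, restriction $\Gamma\to G$ is onto, with kernel $A$.

The curve has a model over some finite extension $k'$ of $k$. Acting on the coefficients of this model, $\operatorname{Gal}(\bar k/k')$ is a subgroup of finite index in $\Gamma$, with finite orbits on $F$. Hence $\Gamma$ has finite orbits, and $F$ is Galois over $K=F^\Gamma$ with group $\Gamma$.

The field $K$ lies in the function field of the model, so it is finitely generated over $k$. It satisfies $K\cap\bar k=k$ and $K\bar k=F^A$. As $C$ is hyperelliptic, $F^A$ has genus zero by Lüroth's theorem. So $K$ is the function field of a smooth conic over $k$.

*This conic has a rational point.* The polar form of its equation is alternating on $k^3$, so it has a nonzero vector in its radical. On a plane containing that vector, the quadratic form is
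$$\alpha X^2+\beta Y^2=(\sqrt\alpha\,X+\sqrt\beta\,Y)^2,$$
which has a nontrivial zero over $k$. Hence $K=k(t)$.

Next we find a closed subgroup $\Delta\subset\Gamma$ that maps bijectively onto $G$.

- If $k$ is finite, then $G\cong\widehat{\mathbb Z}$. Take the closure of the group generated by a lift of Frobenius.
- If $k$ is infinite, choose $t_0\in k$ over which $F/\bar k(t)$ is unramified. The group $\Gamma$ permutes the places of $F$ above $t_0$, and $A$ permutes them simply transitively. Take the stabilizer of one of these places.

The field $L=F^\Delta$ is finite over $K$. It satisfies $L\cap\bar k=k$ and $L\bar k=F^{\Delta\cap A}=F$. So it is the function field of a model of $C$ over $k$. ∎

## References

[BLSR] T. Bouchet, R. Lercier, J. Sijsling, C. Ritzenthaler, *Functionality for isomorphism classes of curves and hypersurfaces*, arXiv:2102.04372.

[CNP] G. Cardona, E. Nart, J. Pujolàs, *Curves of genus two over fields of even characteristic*, Math. Z. 250 (2005), 177–201; arXiv:math/0210105.

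[DD] P. Dèbes, J.-C. Douai, *Algebraic covers: field of moduli versus field of definition*, Ann. Sci. École Norm. Sup. (4) 30 (1997), 303–338.

[DE] P. Dèbes, M. Emsalem, *On fields of moduli of curves*, J. Algebra 211 (1999), 42–56.

[GV] G. van der Geer, M. van der Vlugt, *Supersingular curves of genus 2 over finite fields of characteristic 2*, Math. Nachr. 159 (1992), 73–81.

[H1] B. Huggins, *Fields of moduli of hyperelliptic curves*, Math. Res. Lett. 14 (2007), 249–262; arXiv:math/0407088.

[H2] B. Huggins, *Fields of moduli and fields of definition of curves*, Ph.D. thesis, University of California, Berkeley; arXiv:math/0610247.

[I] J. Igusa, *Arithmetic variety of moduli for genus two*, Ann. of Math. 72 (1960), 612–649.

[Se] J.-P. Serre, *Local Fields*, Springer, 1979.

[St] H. Stichtenoth, *Algebraic Function Fields and Codes*, Springer, 1993.
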